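\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title{The largest proper prime power in a Pratt tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(q)$ be the largest proper prime power in the Pratt tree of a prime $q$.
Ford and Luca showed that every large prime power $p^a$ divides $q-1$ for some
prime $q$ with $f(q)<p^{a+1}$. We obtain the least possible value, $f(q)=p^a$,
for every proper prime power $p^a$, answering one of their questions. We also
show that, for large $p^a$, the proper prime powers outside the branch of $p^a$
can all be kept below $\exp((\log\log p^a)^{1+\eps})$, and that $\log\log f(q)$
has normal order $\log\log\log q$.
\end{abstract}

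\maketitle

\section{Introduction}

Write $\lambda(n)$ for the exponent of the group $(\mathbb Z/n\mathbb Z)^*$.
Banks, Friedlander, Luca, Pappalardi and Shparlinski \cite{BFLPS} conjectured
that $\lambda$ takes no value exactly once. Ford and Luca \cite{FL} reduced this
to a problem about the tree obtained from a prime $q$ by factoring $q-1$, then
factoring $r-1$ for each prime $r$ that appears, and so on.

\medskip
{\bf Notation.} We reserve $\ell,p,q,r,s$ for primes, and call a prime power
$p^a$ \emph{proper} when $a\ge2$. The $j$-fold iterated logarithm is $\log_j$.
\medskip

Put $F(1)=1$. For $k>1$, let $F(k)$ be the largest of the numbers
\[
s^b\quad (s^b\|k,\ b\ge2)\qquad\text{and}\qquad F(s-1)\quad (s\|k).
\]
Then $F(k)\le k$, and $f(q)=F(q-1)$ is the largest proper prime power in the tree
of $q$ (or $1$ if there is none). The main theorem of \cite{FL} states that, once
$p^a$ exceeds an effective constant,
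\begin{equation}\label{FLthm}
\text{some prime $q$ satisfies}\quad p^a\|(q-1)\quad\text{and}\quad f(q)<p^{a+1}.
\end{equation}
Ford and Luca also showed that the Extended Riemann Hypothesis gives
\eqref{FLthm} for all $p^a$, and that this implies the conjecture on $\lambda$.

That hypothesis was proved in November 2026 by Alp\"oge and Claude, with a formal
verification; see the accounts by Banks \cite{Banks} and Liu \cite{Liu}. We refer
to their theorem as ERH: \emph{every nontrivial zero of every Dirichlet
$L$-function has real part $\frac12$}. Thus \eqref{FLthm} is now known for all
$p^a$, and so is the conjecture on $\lambda$. What remains is to find how far the
bound $p^{a+1}$ can be lowered.

If $q=1+kp^a$ and $p\nmid k$, then
\begin{equation}\label{split}
f(q)=\begin{cases}\max(p^a,F(k))&\text{if } a\ge2,\\
\max(f(p),F(k))&\text{if } a=1.\end{cases}
\end{equation}
For $a\ge2$ the least conceivable value is therefore $p^a$. Question (1) of
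\cite{FL} asks whether $f$ always takes this value. It does.

\begin{thm}\label{thm1}
For every proper prime power $p^a$ there is a prime $q$ with $p^a\|(q-1)$ and
$f(q)=p^a$.
\end{thm}

The only quantity in \eqref{split} that depends on the choice of $q$ is $F(k)$.
Our second theorem shows that it can be made far smaller than $p^a$.

\begin{thm}\label{thm2}
Fix $\eps>0$ and $A>0$. Let $p^a$ be a prime power, $a\ge1$, and let
$x\ge p^{3a}$. All but a proportion $O((\log x)^{-A})$ of the primes
$q=1+kp^a\le x$ with $p\nmid k$ satisfy $F(k)\le\exp((\log_2x)^{1+\eps})$.
Moreover, if $p^a$ exceeds an effective constant depending on $\eps$, then
\begin{enumerate}
\item[(i)] there is a prime $q=1+kp^a$ with $p\nmid k$ and
$F(k)\le\exp((\log_2p^a)^{1+\eps})$;
\item[(ii)] when $a\ge2$, at least $\exp\exp((\log p^a)^{1-\eps})$ primes $q$
have $f(q)=p^a$.
\end{enumerate}
\end{thm}

For $a=1$, this replaces the bound $p^2$ in \eqref{FLthm} by the larger of $f(p)$
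and $\exp((\log_2p)^{1+\eps})$. For a typical prime, the exponent $1+\eps$ cannot
be replaced by a number below $1$.

\begin{thm}\label{thm3}
There is a constant $c>0$ such that, for each $\eps>0$, all primes $q$ outside a
set of relative density zero satisfy
\[
(\log q)^c\le f(q)\le\exp\big((\log_2q)^{1+\eps}\big).
\]
In particular, $\log_2f(q)$ has normal order $\log_3q$.
\end{thm}

As in \cite{FL}, we compare the supply of primes in a progression with the number
of prime chains that start from a large proper prime power. The chain estimate
used there, due to Ford, Konyagin and Luca \cite{FKL}, holds for every starting
prime. It loses a factor $\exp(O(\log x\log_3x/\log_2x))$, and would give
Theorem~\ref{thm2} only with a bound of that size. We use high moments to remove a
very sparse set of primes $r$ for which $kr+1$ is prime too often, and show that
the chains avoiding this set multiply much more slowly. This part of the argument
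(Lemmas \ref{local}--\ref{key}) is independent of ERH. We use ERH in
Lemma~\ref{lower} and through the standard consequence \cite[\S20]{Da}
\begin{equation}\label{ERH}
\pi(x;d,1)=\frac{\operatorname{li}(x)}{\phi(d)}+O(x^{1/2}\log x)\qquad(d\le x).
\end{equation}

We do not prove that $f(q)\le(\log q)^{O(1)}$ for almost all $q$. Nor do we settle
Questions (2) and (3) of \cite{FL}, which ask whether $f$ is bounded on an
infinite set of primes, although Theorem \ref{thm2}(ii) is a step in that
direction.

Section \ref{sec2} contains the proofs of Theorems \ref{thm2} and \ref{thm3}, and
Section \ref{sec3} that of Theorem \ref{thm1}. Both sections use the following
consequence of the definition of $F$. Call $n_0,\dots,n_j$ a \emph{chain with
multipliers} $k_1,\dots,k_j$ if $n_i=k_in_{i-1}+1$ is prime for $1\le i\le j$. We
allow $j=0$. Then, for $y\ge1$,
\begin{equation}\label{chain}
\parbox{0.8\textwidth}{if $F(k)>y$, then $k$ is a multiple of the last term of a
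chain whose first term is a proper prime power exceeding $y$.}
\end{equation}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec2}

For a possibly empty sequence $\kk=(k_1,\dots,k_n)$ of positive integers, write
$|\kk|=k_1\cdots k_n$ and define linear forms
\[
g_0(t)=t,\qquad g_i(t)=k_ig_{i-1}(t)+1,\qquad g_\kk=g_n.
\]
Given a modulus $P$ and a reduced class $b$ modulo $P$, call $\kk$
\emph{$b$-admissible} if every $g_i(b)$ is coprime to $P$. The first lemma and its
proof come from \cite[\S3]{FKL}.

\begin{lem}\label{local}
For each $\delta>0$ there is an even integer $P$ such that, for every reduced
class $b$ modulo $P$, the sum of $|\kk|^{-1-\delta}$ over all $b$-admissible $\kk$
is $O_\delta(1)$.
\end{lem}

\begin{proof}
Put $\sigma=1+\delta$. Let $P$ be the product of the primes up to a bound so large
that $\beta=(2^\sigma-1)^{-1}\prod_{\ell\nmid P}(1-\ell^{-\sigma})^{-1}<1$. Fix a
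reduced class $b'$ and let $d=(b'-1,P)$, an even number. The congruence
$kb+1\equiv b'\pmod P$ has $\phi(d)$ reduced solutions $b$ if $(k,P)=d$, and none
otherwise. So the sum of $k^{-\sigma}$ over all solutions $(k,b)$ is
\[
\prod_{\ell\nmid P}(1-\ell^{-\sigma})^{-1}
\prod_{\ell\mid d}\frac{\ell-1}{\ell^\sigma-1}\le\beta .
\]
Working backwards from the class of $g_n(b)$, we see that sequences of length $n$
contribute at most $\phi(P)\beta^n$.
\end{proof}

Next we need a sieve bound that is uniform in the number of linear forms.

\begin{lem}\label{forms}
Let $R,J\ge2$ and $1\le j\le J$. Let $A_it+B_i$ $(1\le i\le j)$ be distinct forms
with $(A_i,B_i)=1$ and $1\le A_i,B_i\le e^J$. The number of integers $t\in(R,2R]$
at which they are all prime is $\ll R\,(CJ\log J/\log R)^j$, where $C$ and the
implied constant are absolute.
\end{lem}

\begin{proof}
Let $z=R^{1/(4J)}$. We may assume $z>J^5$, since otherwise the bound is trivial.
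Let $\mathcal P$ consist of the primes in $(J^5,z]$ that do not divide
$\prod_iA_i\prod_{i<i'}(A_iB_{i'}-A_{i'}B_i)$. This integer is nonzero and has
$O(J^3)$ prime factors, so
\[
\sum_{\ell\in\mathcal P}\frac1\ell\ge\log\frac{\log z}{\log J}-O(1).
\]
Our integers $t$ avoid $j$ classes modulo each $\ell\in\mathcal P$. By the large
sieve \cite{MV1}, their number is $\ll R/G$, where $G$ is the sum of the weights
$\prod_{\ell\mid d}j/(\ell-j)$ over squarefree $d\le\sqrt R$ composed of primes
from $\mathcal P$. Without the restriction $d\le\sqrt R$, the total weight is
$\prod_{\ell\in\mathcal P}(1-j/\ell)^{-1}$, and the weighted mean of $\log d$ is
$j\sum_{\ell\in\mathcal P}(\log\ell)/\ell\le\frac14\log R$. By Markov's
inequality $G$ is at least half of the total weight, and the lemma follows.
\end{proof}

The next lemma improves the Brun--Titchmarsh inequality outside a very small set
of moduli. Its moment calculation is in the spirit of Montgomery and Vaughan
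\cite{MV2}.

\begin{lem}\label{moment}
Fix $\eta>0$ and let $L$ be sufficiently large. Let $R\ge2$, $u=\log R$, and let
$K$ be an integer with $v=\log K\ge L^\eta$. All but $O(Re^{-L})$ primes
$r\in(R,2R]$ satisfy
\begin{equation}\label{reg}
\#\{k\le K: kr+1\text{ prime}\}\ll
K\Big(\frac1u+\frac L{uv}+\exp(-v^{1/4})\Big).
\end{equation}
\end{lem}

\begin{proof}
Define $J$ and $z$ by
\[
J=\lceil 2L/v\rceil,\qquad
\log z=\min\Big(\frac u{40J},\,\exp(v^{1/4})\Big).
\]
It suffices to obtain the bound $O(K/\log z)$. If $z\le K$, the Brun--Titchmarsh
inequality \cite{MV1} gives this for every $r$. So assume $z>K$.

We use the Brun--Hooley upper bound sieve \cite{FH}. Given a set $\mathcal P$ of
primes not exceeding $\xi$, let $\nu_d=\mu(d)$ if $d$ is composed of primes from
$\mathcal P$ and has at most $2j$ prime factors in
$(\xi^{2^{-j}},\xi^{2^{1-j}}]$ for each $j\ge1$. Otherwise let $\nu_d=0$. These
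weights are supported on integers $d\le\xi^8$ with $O((\log_2\xi)^2)$ prime
factors. Apply the Bonferroni inequalities in each interval. They show that
$\nu(n)=\sum_{d\mid n}\nu_d$ is nonnegative and, since the sum of $1/\ell$ over
each interval is bounded, that
\[
0\le\sum_d\frac{\nu_d}d\le\prod_{\ell\in\mathcal P}\Big(1-\frac1\ell\Big)
\prod_{j\ge1}\Big(1+\frac{O(1)^{2j+1}}{(2j+1)!}\Big)
\ll\prod_{\ell\in\mathcal P}\Big(1-\frac1\ell\Big).
\]
Also $\nu(n)=1$ if $n$ has no prime factor in $\mathcal P$.

Let $\alpha$ be this sieve for the primes up to $K^{1/80}$, and let $\nu$ be this
sieve for the primes in $(K,z]$. Then $\alpha(n)\le K^{1/10}$ and
$\bar\nu=\sum\nu_d/d\ll v/\log z$. Each $d$ with $\nu_d\ne0$ has at most $H$ prime
factors, where $1\le H\ll v^{1/2}$. Since $r>z$, the left side of \eqref{reg} is
at most
\[
\bar\nu\sum_{k\le K}\alpha(kr+1)+Y(r),\qquad
Y(t)=\sum_{k\le K}\alpha(kt+1)\big(\nu(kt+1)-\bar\nu\big).
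\]
As $r$ is prime,
$\sum_{k\le K}\alpha(kr+1)=K\sum_d\alpha_d/d+O(K^{1/10})\ll K/v$. Hence the first
term is $O(K/\log z)$. It remains to show that $|Y(t)|\le K^{9/10}$ for all but
$O(Re^{-L})$ integers $t\in(R,2R]$.

Let $\E$ denote the mean value of a periodic function of $t$. The function
$Y^{2J}$ is a linear combination of indicators of residue classes, and the
absolute values of the coefficients sum to at most
$(2K^{11/10}z^8)^{2J}\le z^{20J}\le R^{1/2}$. Therefore
\begin{equation}\label{transfer}
\sum_{R<t\le2R}Y(t)^{2J}\le R\,\E\, Y^{2J}+R^{1/2}.
\end{equation}
The two sieves involve disjoint sets of primes, so the Chinese remainder theorem
gives
\begin{equation}\label{EY}
\E\, Y^{2J}\le K^{J/5}\sum_{k_1,\dots,k_{2J}\le K}
\Big|\E\prod_{i=1}^{2J}\big(\nu(k_it+1)-\bar\nu\big)\Big|.
\end{equation}
We expand each factor by means of
\[
\nu(n)-\bar\nu=\sum_{d>1}\nu'_d\prod_{\ell\mid d}
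\Big(1_{\ell\mid n}-\frac1\ell\Big),\qquad
\nu'_d=\sum_h\frac{\nu_{dh}}h\ll\log z.
\]
The term indexed by $d_1,\dots,d_{2J}$ has a mean value that factors over the
primes $\ell$ dividing $D=[d_1,\dots,d_{2J}]$. Let $n_\ell$ be the number of
distinct values among those $k_i$ for which $\ell\mid d_i$. Since $\ell>K$,
distinct values of $k$ give disjoint events $\ell\mid(kt+1)$, each of density
$1/\ell$. So the factor at $\ell$ has absolute value at most
\[
(n_\ell+1)\ell^{-n_\ell}\le2^{n_\ell}\ell^{-1}K^{1-n_\ell}.
\]
It vanishes if $\ell$ div* only one of the $d_i$.

Suppose that exactly $\kappa$ values occur just once among $k_1,\dots,k_{2J}$. In a
nonzero term, each of the corresponding $d_i$ has a prime factor $\ell$ with
$n_\ell\ge2$, and a given $\ell$ serves at most $n_\ell$ of them. Hence
$\sum_{\ell\mid D}(n_\ell-1)\ge\kappa/2$. We also have
$\sum_{\ell\mid D}n_\ell\le2JH$. A given $D$ arises from at most $(2JH+1)^{2JH}$
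tuples $(d_i)$, and $\sum1/D\ll\log z$. So the summand in \eqref{EY} is at most
\[
(C\log z)^{2J+1}(4JH+2)^{2JH}K^{-\kappa/2}\le K^{o(J)-\kappa/2}
\]
as $L\to\infty$, where $C$ is absolute. Here we used $J\le L\le v^{1/\eta}$,
$H\ll v^{1/2}$ and $\log z\le\exp(v^{1/4})$.

Such a tuple $(k_i)$ has at most $J+\kappa/2$ distinct entries, so there are at
most $(2J)^{2J}K^{J+\kappa/2}$ of them. Thus $\E\, Y^{2J}\le K^{(6/5+o(1))J}$. By
\eqref{transfer}, the number of $t\in(R,2R]$ with $|Y(t)|>K^{9/10}$ is
$\ll RK^{-J/2}\le Re^{-L}$.
\end{proof}

We come to the main estimate.

\begin{lem}\label{key}
Fix $0<\eta<\frac1{10}$. Put $L=(\log_2x)^{1+2\eta}$ and $y=\exp(L^{1+2\eta})$.
For all sufficiently large $x$,
\[
\sum_{q\le x,\ f(q)>y}\frac1q\le e^{-L/2}.
\]
\end{lem}

\begin{proof}
Let $V=L^\eta$, and take $P$ from Lemma \ref{local} with $\delta=\eta/5$. For
large $x$ we have $y>P$ and, for each reduced class $b$,
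\begin{equation}\label{short}
\sum_{\substack{\kk\ b\text{-admissible}\\ |\kk|<L^2}}\frac1{|\kk|}\le V^{1/2}.
\end{equation}
If a chain starts at a prime $r>y$, then its sequence of multipliers is
$r$-admissible. All its forms $g_i$ have coprime coefficients, since $g_i(r)$ is
a prime exceeding the leading coefficient.

\smallskip
\emph{Step 1: short segments.} Let $\mathcal F_b$ be the set of $b$-admissible
sequences $\kk=(k_1,\dots,k_n)$ such that every $g_i$ has coprime coefficients and
\[
k_1\cdots k_{n-1}<L^2\le k_1\cdots k_n,\qquad k_n\le e^V.
\]
Distinct sequences in $\mathcal F_b$ give distinct forms. Indeed, if
$g_\kk(t)=At+B$, then $k_n=(A,B-1)$, and this determines $g_{n-1}$. The
multipliers are even, so $1\le B\le A\le L^2e^V$. By \eqref{short},
\[
\Omega:=\sum_{\kk\in\mathcal F_b}\frac1{|\kk|}\le V^{1/2}(1+V).
\]
Let $H_b(t)$ be the sum of $1/|\kk|$ over those $\kk\in\mathcal F_b$ for which
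$g_\kk(t)$ is prime. Take $R\ge y$ and $J=\lceil L\rceil$, and put
$\varrho=CJ\log J/\log R$ with $C$ as in Lemma \ref{forms}. Expand $H_b(t)^J$ and
group the terms by the number $j$ of distinct sequences that occur, as in
Gallagher \cite{Ga}. A set of $J$ elements has at most $\binom JjJ^{J-j}$
partitions into $j$ parts, and each repetition of a sequence brings a factor at
most $L^{-2}$. So Lemma \ref{forms} gives
\[
\sum_{R<t\le2R}H_b(t)^J\ll
R\sum_{j=1}^J\binom Jj(\Omega\varrho)^j(J/L^2)^{J-j}
\le R\,(\Omega\varrho+J/L^2)^J.
\]
Here $\Omega\varrho\ll L^{-\eta/2}\log L=o(1)$. Hence $H_b(t)\le\frac14$ for all
but $O(Re^{-L})$ integers $t\in(R,2R]$.

\smallskip
\emph{Step 2: regular primes.} Cover $(y,x]$ by the intervals $(R,2R]$ with
$R=2^iy$. Call a prime $r\in(y,x]$ \emph{regular} if
\begin{itemize}
\item $H_b(r)\le\frac14$, where $b$ is the class of $r$ modulo $P$, and
\item \eqref{reg} holds for every power of two $K\in[e^V,2x]$.
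\end{itemize}
By Step 1 and Lemma \ref{moment}, the sum of $1/r$ over the irregular primes in
$(y,x]$ is $O(e^{-L}\log^2x)$.

Let $r$ be regular and $u=\log r\ge L^{1+2\eta}$. We split $k$ into ranges
$(K/2,K]$ and apply \eqref{reg}, noting that its second term is dominated by the
first when $v\ge L$. This gives
\begin{equation}\label{long}
\begin{split}
\sum_{\substack{e^V<k\le x\\ kr+1\text{ prime}}}\frac1k
\Big(\frac{\log r}{\log kr}\Big)^V
&\ll\frac1u\sum_{j\ge1}\Big(1+\frac{j\log2}u\Big)^{-V}
+\frac{L\log L}u+\exp(-V^{1/5})\\
&\ll\frac1V.
\end{split}
\end{equation}

\smallskip
\emph{Step 3: regular chains.} For regular $r$, let $\Gamma(r)$ be the sum of
$1/|\kk|$ over all chains that start at $r$ and consist of regular primes. We
claim that
\begin{equation}\label{Gamma}
\Gamma(r)\le B(r):=2V^{1/2}\Big(\frac{\log x}{\log r}\Big)^V.
\end{equation}
We argue by downward induction on $r$. By \eqref{short}, chains with $|\kk|<L^2$
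contribute at most $V^{1/2}\le\frac12B(r)$. Cut each other chain
$r=r_0,r_1,\dots$ at the first index $i$ with $k_1\cdots k_i\ge L^2$. The sum over
all continuations from $r_i$ is $\Gamma(r_i)\le B(r_i)$.

If $k_i\le e^V$, then $(k_1,\dots,k_i)\in\mathcal F_b$. These chains contribute at
most $H_b(r)B(r)\le\frac14B(r)$. If $k_i>e^V$, then
\[
B(r_i)\le B(r)\Big(\frac{\log r_{i-1}}{\log k_ir_{i-1}}\Big)^V.
\]
We sum over $k_i$ by \eqref{long} for the regular prime $r_{i-1}$, and over
$(k_1,\dots,k_{i-1})$ by \eqref{short}. The contribution is $O(V^{-1/2}B(r))$,
which is less than $\frac14B(r)$ for large $x$. This proves \eqref{Gamma}.

\smallskip
\emph{Step 4: conclusion.} Let $\mathcal S$ consist of the irregular primes in
$(y,x]$ and the primes $r\le x$ for which $r-1$ is divisible by a proper prime
power exceeding $y$. The reciprocals of such prime powers sum to $O(y^{-1/2})$, so
\[
\sum_{r\in\mathcal S}\frac1r\ll e^{-L}\log^2x+y^{-1/2}\log x\ll e^{-L}\log^2x.
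\]
If $q\le x$ and $f(q)>y$, then by \eqref{chain} some chain leads from a member of
$\mathcal S$ to $q$. Start this chain at its last member of $\mathcal S$, so that
all later terms are regular. Summing trivially over the first multiplier and using
\eqref{Gamma} for the others, we obtain
\[
\sum_{q\le x,\ f(q)>y}\frac1q\ll e^{-L}V^{1/2}(\log x)^{3+V}.
\]
Since $V\log_2x=(\log_2x)^{1+\eta+2\eta^2}=o(L)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $x$ is large. Choose $\eta<\frac1{10}$ with
$(1+2\eta)^2\le1+\eps$, and let $L$ and $y$ be as in Lemma \ref{key}. Write
$m=p^a$. If $F(k)>y$, then $k$ is divisible either by a proper prime power
exceeding $y$ or by a prime $r$ with $f(r)>y$. So the number of such $k\le x/m$ is
\[
\ll\frac xm\big(y^{-1/2}+e^{-L/2}\big)\ll\frac x{m(\log x)^{A+1}}.
\]
By \eqref{ERH}, the number of primes $q\le x$ with $m\|(q-1)$ is
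\[
\frac{\operatorname{li}(x)}m+O(x^{1/2}\log x)\gg\frac x{m\log x}.
\]
This proves the first assertion. For (i), apply it with $x=m^3$ and with $\eps/2$
in place of $\eps$. For (ii), define $x$ by $(\log_2x)^{1+\eps}=\log m$. For large
$m$ we have $x\ge m^3$, and \eqref{split} gives at least
$\sqrt x\ge\exp\exp((\log m)^{1-\eps})$ primes with $f(q)=m$. All the constants
are effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{key}, the number of primes $q\le x$ with $f(q)>y$ is at most
$xe^{-L/2}=o(\pi(x))$. This gives the upper bound.

For the lower bound, let $y$ now be any large number. Let $\mathcal A(t)$ consist
of the power of $2$ in $(y,2y]$ and the primes $r\le t$ with $f(r)>y$. Its members
are pairwise coprime, and $f(q)>y$ whenever one of them divides $q-1$. Put
$\sigma(t)=\sum_{d\in\mathcal A(t)}1/\phi(d)$, so that $\sigma(t)\ge1/y$.

Let $t\ge y^{20}$ and $X\ge t^5$. By \eqref{ERH}, as $q$ runs over the primes in
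$(X,2X]$, the number of $d\in\mathcal A(t)$ dividing $q-1$ has mean
$\sigma(t)+O(y^{-5})$ and second moment at most $\sigma(t)^2+\sigma(t)+O(y^{-5})$.
By Cauchy's inequality, the proportion of these primes with $f(q)>y$ is at least
\begin{equation}\label{prop}
\big(1-O(1/y)\big)\frac{\sigma(t)}{1+\sigma(t)}.
\end{equation}
Summing over dyadic intervals in $(t^5,t^{10}]$, we find that
\[
\sigma(t^{10})\ge\sigma(t)+\frac{\sigma(t)}{3(1+\sigma(t))}.
\]
Starting from $t=y^{20}$ and iterating $O(\log y)$ times, we reach a value of $t$
with $\sigma(t)\ge\log y$ and $\log t\le y^C$, where $C$ is absolute. Taking
$y=(\log 2X)^{1/(2C)}$ in \eqref{prop} shows that $f(q)>(\log q)^{1/(2C)}$ for all
but a proportion $o(1)$ of the primes in $(X,2X]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $m=p^a$ with $a\ge2$. By \eqref{split}, we need a prime $q=1+km$ with
$p\nmid k$ and $F(k)\le m$.

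There are $82$ proper prime powers below $44000$. For each of them, the tables
below give a value $k\le m$, not divisible by $p$, for which $1+km$ is prime. All
these primes are less than $2.5\cdot10^6$ and can be checked by trial division.
The table on the right covers the squares of the primes from $37$ to $199$.

\begin{center}\small
\begin{tabular}[t]{r|l}
$p$ & $k$ for $a=2,3,\dots$\\ \hline
2 & 1, 5, 1, 3, 3, 5, 1, 15, 13, 9, 3, 5, 7, 5\\
3 & 2, 4, 2, 2, 2, 8, 8, 2\\
5 & 4, 2, 18, 12, 4\\
7 & 4, 4, 6, 10\\
11 & 6, 2, 100\\
13 & 4, 6, 10\\
17 & 12, 26\\
19 & 30, 4\\
23 & 64, 26\\
29 & 16, 2\\
31 & 16, 10
\end{tabular}\quad
\begin{tabular}[t]{r|l}
$k$ & $p$ (with $a=2$)\\ \hline
4 & 37, 47, 67, 73, 103, 157, 163, 193\\
6 & 131, 199\\
10 & 41, 83, 113, 149, 167\\
12 & 97, 127\\
16 & 59, 71, 109, 139, 179, 191\\
18 & 173\\
22 & 181\\
36 & 79, 151\\
46 & 61\\
64 & 137, 197\\
100 & 43, 89, 101, 107\\
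144 & 53
\end{tabular}
\end{center}

From now on $m\ge44000$. Put $\iota=2$ if $p=2$ and $\iota=1$ otherwise. The next
lemma is a variant of the usual argument that bounds the least prime in a
progression by means of ERH; compare \cite{LLS}.

\begin{lem}\label{lower}
We have
\[
\sum_{q:\ m\|(q-1)}q^{-3/2}\ge\frac{0.235\,\iota}{m^2\log^2m}.
\]
\end{lem}

\begin{proof}
Let $c=31/20$ and $w(t)=\min(t^{c-1},t^{-c})$. The Mellin transform of $w$ is
\[
W(z)=\frac1{c-z}+\frac1{z+c-1},\qquad W(1)=2.4633\ldots.
\]
Let $Q\in\{m,pm\}$ and $x\ge m^2$. Suppose that $\chi$ is primitive, with
conductor $Q'$ dividing $Q$. Write $\chi(-1)=(-1)^{\mathfrak a}$ with
$\mathfrak a\in\{0,1\}$, and put $\delta_\chi=1$ if $Q'=1$ and $\delta_\chi=0$
otherwise. Mellin inversion and a shift of the contour to the left give
\[
\sum_n\Lambda(n)\chi(n)w(n/x)=\delta_\chi W(1)x-\sum_\rho W(\rho)x^\rho+R_\chi,
\]
where $\rho$ runs over the nontrivial zeros of $L(z,\chi)$. The term $R_\chi$
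comes from the trivial zeros, at which $|W|<2.5$, and from the pole of $W$ at
$1-c$. The functional equation gives $|(L'/L)(1-c,\chi)|\le\log Q'+10$, so
$|R_\chi|\le3$.

By ERH, $W(\rho)=2\operatorname{Re}\frac1{c-\rho}>0$. The Hadamard factorization
\cite[\S12]{Da} therefore gives
\[
\sum_\rho|W(\rho)|=\log\frac{Q'}\pi
+\frac{\Gamma'}\Gamma\Big(\frac{c+\mathfrak a}2\Big)
+2\operatorname{Re}\frac{L'}L(c,\chi)+2\delta_\chi W(1).
\]
The first two terms on the right total at most $\log Q-1.34$. Now sum over the
$\phi(Q)$ primitive characters that induce the characters modulo $Q$. Since
$\sum_\chi\chi(n)\ge0$ for all $n$, the sum of the terms involving $L'/L$ is at
most $0$. Only the trivial character differs from the character it induces, and
this changes its sum by at most $5\log p$. By orthogonality, for $(b,Q)=1$,
\begin{equation}\label{AP}
\Big|\sum_{n\equiv b\ (\mathrm{mod}\ Q)}\Lambda(n)w(n/x)
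-\frac{W(1)x}{\phi(Q)}\Big|\le\sqrt x\,(\log Q-1.3).
\end{equation}

The bound $\psi(t)-\theta(t)<1.43\sqrt t$ of \cite[Theorem 13]{RS} shows that
proper prime powers $n$ contribute at most
$1.43\sqrt x\,c/(c-\frac12)<2.12\sqrt x$ to the sum in \eqref{AP}. For odd $p$,
take the difference of \eqref{AP} for the classes $1\bmod m$ and $1\bmod pm$, and
use $\log p\le\frac12\log m$. For $p=2$, use the class $1+m\bmod 2m$. In both
cases,
\[
\sum_{q:\ m\|(q-1)}w(q/x)\log q\ge\frac{W(1)x}m-\frac{2.5\sqrt x\log m}\iota.
\]
Choose $\sqrt x=5m\log m/(\iota W(1))$. Then the right side equals $W(1)x/(2m)$,
and $m^2\le x\le m^{2.58}$. Since $\log x\ge20$, we have
$w(q/x)\log q\le(x/q)^{3/2}\log x$ for every $q$. Hence
\[
\sum_{q:\ m\|(q-1)}q^{-3/2}\ge\frac{W(1)}{2m\sqrt x\log x}
\ge\frac{\iota W(1)^2}{25.8\,m^2\log^2m},
\]
and $W(1)^2/25.8>0.235$.
\end{proof}

\begin{lem}\label{upper}
We have
\[
\sum_{q:\ m\|(q-1),\ f(q)>m}q^{-3/2}\le0.42\,\iota\,m^{-5/2}.
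\]
\end{lem}

\begin{proof}
Let $Z_j$ be the sum of $k^{-3/2}$ over positive $k\equiv j\pmod6$. From
$\zeta(\frac32)=2.6123\ldots$ and $L(\frac32,\chi_{-3})=0.7039\ldots$ we find that
$Z_0,\dots,Z_5$ are respectively at most
\[
0.178,\quad1.159,\quad0.498,\quad0.326,\quad0.249,\quad0.206.
\]
For each prime $s$, let $e_s$ be the least proper power of $s$ exceeding $m$. By
\eqref{split} and \eqref{chain}, each $q$ in the sum can be written as $q=1+mnh$,
where $p\nmid nh$ and $n$ is the last term of a chain starting at some $e_s$.

We first sum $h^{-3/2}$ for fixed $n$. Put $\kappa=0.75\,\iota$. If $(n,6)=1$, the
conditions $(q,6)=1$ and $p\nmid h$ show that the sum is at most
\[
Z_0+Z_2\quad(p\ge5),\qquad Z_2+Z_4\quad(p=3),\qquad Z_1+Z_3\quad(p=2),
\]
and so at most $\kappa$. If $n=e_3$, then the parity of $h$ is prescribed and the
sum is at most $1.24\kappa$. If $n=e_2$, it is at most
$\zeta(\frac32)\le3.5\kappa$.

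Next we sum $|\kk|^{-3/2}$ over the chains with a given first term coprime to $6$.
A term $\equiv1\pmod3$ can only be followed by a multiplier $\equiv0,4\pmod6$, and
a term $\equiv2\pmod3$ only by a multiplier $\equiv0,2\pmod6$. The next term is
$\equiv1\pmod3$ exactly when the multiplier is divisible by $6$. With $C_1=2.05$
and $C_2=2.73$ we have
\[
1+Z_0C_1+Z_4C_2\le C_1,\qquad 1+Z_0C_1+Z_2C_2\le C_2.
\]
By induction on the maximal length of the chains, the sum is at most $C_i$ when
the first term is $\equiv i\pmod3$.

It follows that the sum in the lemma is at most
$\kappa m^{-3}\sum_sc_s(m/e_s)^{3/2}$, where we may take
\[
c_2=3.5+\zeta(\tfrac32)C_2<10.7,\qquad c_3=1.24+(Z_0+Z_2+Z_4)C_2<3.8,
\]
$c_s=C_2$ for $5\le s\le\sqrt m$, and $c_s=C_1$ for $s>\sqrt m$. The last choice
is allowed because $e_s=s^2\equiv1\pmod3$ for these $s$. For $s\le\sqrt m$ we have
$e_s\ge\max(m,s^3)$.

An interval of length $t$ contains at most $\frac4{15}t+\frac{28}{15}$ integers
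coprime to $30$. Comparing sums with integrals, we obtain
\begin{align*}
\sum_{s>\sqrt m}\Big(\frac m{s^2}\Big)^{3/2}&\le\frac2{15}\sqrt m+\frac{28}{15},\\
\sum_{s\ge7}\min\Big(1,\frac m{s^3}\Big)^{3/2}
&\le\frac{12}{35}m^{1/3}+\frac{28}{15}.
\end{align*}
Adding the terms $s=2,3,5$ gives
\[
\sum_sc_s(m/e_s)^{3/2}\le0.274\sqrt m+0.936\,m^{1/3}+26.2\le0.56\sqrt m
\]
for $m\ge44000$. Since $0.56\kappa=0.42\,\iota$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The tables settle the case $m<44000$. For $m\ge44000$ we have
$\sqrt m>1.8\log^2m$, so the lower bound in Lemma \ref{lower} exceeds the upper
bound in Lemma \ref{upper}. Hence some prime $q$ has $m\|(q-1)$ and $f(q)\le m$.
By \eqref{split}, $f(q)=m$.
\end{proof}

\end{document}
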